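\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Par}{\overset{\mathbf{P}}{\longrightarrow}}

\title{\small\bf SHARP COMPARISON OF THE SHORTEST JOB FIRST AND\\
SHORTEST REMAINING PROCESSING TIME POLICIES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We compare the preemptive Shortest Remaining Processing Time (SRPT) policy with
the non-preemptive Shortest Job First (SJF) policy on a single server. For every
input, the two queue lengths differ by at most twice the largest number of
arrivals in a window as long as the longest service. The factor two is optimal.
In heavy traffic, with renewal arrivals and any service time distribution of
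finite, nonzero variance, the ratio of the queue lengths tends to one at each
fixed time. We also identify the largest difference over a time interval, and so
characterize the scales above $\log r$ on which the policies agree uniformly. It
follows that the fluid, diffusion and light-tailed limits of SRPT are limits of
SJF as well. The heavy-tailed limit always carries over at fixed times. As a
process limit, it carries over when the tail index is above $2+\sqrt2$ and fails
when it is below.
\end{abstract}

\section{Introduction}
\label{intro}

Schrage \cite{Schrage} proved that no schedule keeps fewer jobs in a
single-server queue, at any time, than the Shortest Remaining Processing Time
(SRPT) policy. To achieve this, SRPT interrupts service whenever a small enough
job arrives. The Shortest Job First (SJF) policy also selects the smallest job,
but never interrupts it. This paper determines how much is lost by giving up
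preemption.

Gromoll and Keutel \cite{GK} showed that nothing is lost on fluid scale. For
renewal arrivals, i.i.d.\ service times and limiting traffic intensity at most
one, SJF has the fluid limit that Down, Gromoll, and Puha \cite{DGP} found for
SRPT. Atar, Biswas, Kaspi, and Ramanan \cite{ABKR} later obtained fluid limits
for both policies with time-varying rates.

For SRPT, much finer results are now available. Gromoll, Kruk, and Puha
\cite{GKP} proved a diffusion limit, with time scaled by $r^2$ and mass by $r$.
That limit is zero if the service times are unbounded. A nontrivial limit
appears when mass is scaled by $r/c^r$ instead, where $c^r\to\infty$ depends on
the service time distribution. This is due to Puha \cite{Puha} and Ji and Puha
\cite{JP} for light tails, and to Banerjee, Budhiraja, and Puha \cite{BBP} for
regularly varying tails.

We know of no corresponding results for SJF with a general service time
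distribution. With finitely many job sizes, SJF is a static priority rule, and
the heavy traffic theory is classical \cite{Whitt}. With Poisson arrivals, the
steady state means can be compared through explicit formulae; see
\cite{CD,SH}. For arbitrary inputs, Bunde \cite{Bunde} bounds the total flow
time of SJF in terms of the ratio of the largest to the smallest job size.

\subsection{Main results}

Run both policies on the same input. Let $\Z(t)$ and $\Z_p(t)$ be the measures
with a unit atom at each residual service time under SJF and SRPT respectively,
and let $Q(t)$ and $Q_p(t)$ be their total masses. Put
\[
 D(t)=\sup_{x\ge0}\bigl|\Z(t)[0,x]-\Z_p(t)[0,x]\bigr|,
\]
so that $|Q(t)-Q_p(t)|\le D(t)$. Let $L(t)$ be the largest amount of service
that SJF has given to one job by time $t$. Let $N(t,\theta)$ be the largest
number of arrivals in an interval $(s,s']\subset(0,t]$ of length at most
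$\theta$. Our first result involves no probability.

\begin{theorem}\label{pathwise}
For every input and all $t,x\ge0$, with $N=N(t,L(t))$,
\[
 0\le Q(t)-Q_p(t)\le 2N,\qquad -1\le \Z(t)[0,x]-\Z_p(t)[0,x]\le 2N+1.
\]
For every $n\ge1$ there are an input and a time $t$ with $N=n$,
$Q(t)-Q_p(t)=2n-1$, and $D(t)=2n$.
\end{theorem}

Now consider an $r$-indexed sequence of queues in heavy traffic, with renewal
arrivals of limiting rate $\alpha$ and a common service time distribution $\nu$
of finite, nonzero variance. The precise assumptions are
\eqref{A1}--\eqref{A3} of Section \ref{sec:limits}. They impose no regularity
on the tail of $\nu$. At a fixed time, SJF is asymptotically optimal, whatever
the order of magnitude of the optimum may be.

\begin{theorem}\label{fixed}
Under \eqref{A1}--\eqref{A3}, for each $t>0$, as $r\to\infty$,
\[
 \frac{D^r(r^2t)}{Q^r_p(r^2t)}\Par0,\qquad\text{and in particular}\qquad
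 \frac{Q^r(r^2t)}{Q^r_p(r^2t)}\Par1.
\]
\end{theorem}

The uniform version of this statement can fail. For $T>0$, define
\[
 D^r_T=\sup_{t\le r^2T}D^r(t),\qquad
 G^r_T=\sup_{t\le r^2T}\bigl(Q^r(t)-Q^r_p(t)\bigr),\qquad
 L^r_T=L^r(r^2T),
\]
and let $M^r_0$ be the size of the largest initial job (zero if there is none).

\begin{theorem}\label{uniform}
Assume \eqref{A1}--\eqref{A3}, and let $T>0$ and $\epsilon\in(0,\alpha)$.
\begin{enumerate}
\item[(i)] There is $C<\infty$ such that
 $\PP\bigl(D^r_T\le(\alpha+\epsilon)L^r_T+C\log r\bigr)\to1$.
\item[(ii)] For any constants $y_r\to\infty$,
 $\PP\bigl(L^r_T\ge y_r,\ G^r_T<(\alpha-\epsilon)y_r\bigr)\to0$.
\item[(iii)] If $b_r/\log r\to\infty$, then each of the statements
 $D^r_T/b_r\Par0$ and $G^r_T/b_r\Par0$ is equivalent to
 \begin{equation}\label{criterion}
  M^r_0/b_r\Par0\quad\text{and}\quad
  r^2\nu(\delta b_r,\infty)\to0\ \text{ for all }\delta>0.
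 \end{equation}
\end{enumerate}
\end{theorem}

Parts (i) and (ii) say that the largest gap is asymptotically $\alpha L^r_T$.
Indeed, if $b_r/\log r\to\infty$ and $\{L^r_T/b_r\}$ is tight, then applying
(ii) to finitely many multiples of $b_r$ gives
$(G^r_T-\alpha L^r_T)/b_r\Par0$.

\subsection{Implications for comparing performance}

Theorem \ref{pathwise} settles the fluid scale ($k=1$ below) and the diffusion
scale ($k=2$) together.

\begin{corollary}\label{standard}
Let $k\in\{1,2\}$, and consider any sequence of random inputs with arrival
processes $E^r(\cdot)$. Suppose that for some bounded constants $\alpha^r\ge0$,
the processes $t\mapsto r^{-1}(E^r(r^kt)-\alpha^rr^kt)$ converge in
distribution to a continuous process. Suppose also that for each $T$, the
largest job to enter by time $r^kT$, initial jobs included, has size $o_P(r)$.
Then $r^{-1}\sup_{t\le T}D^r(r^kt)\Par0$ for each $T$. Hence
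$r^{-1}\Z^r(r^k\,\cdot)$ and $r^{-1}\Z^r_p(r^k\,\cdot)$ have the same limits in
distribution.
\end{corollary}

The case $k=1$ contains the theorem of \cite{GK}, whose uniform integrability
and initial conditions make the largest job $o_P(r)$. It needs no independence,
no bound on the load, and no limiting service time distribution. The case $k=2$
extends the diffusion limit of \cite{GKP} to SJF, provided that $M^r_0=o_P(r)$.

To treat the finer scaling, let
\begin{equation}\label{S}
 S(u)=1/\langle\chi1_{(u,\infty)},\nu\rangle\in(0,\infty],\qquad
 c^r=\inf\{u\ge0:S(u)>r\}.
\end{equation}
Define $\tilde\Z^r(t)$ by placing mass $c^r/r$ at $x/c^r$ for each unit atom $x$
of $\Z^r(r^2t)$, and define $\tilde\Z^r_p(t)$ likewise. For continuous $\nu$,
under suitable conditions on the primitives, $\tilde\Z^r_p(\cdot)$ converges in
distribution if the tail of $\nu$ is rapidly varying \cite{JP}, or regularly
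varying with index $-(p+1)$ for some $p>1$ \cite{BBP}.

\begin{corollary}\label{nonstandard}
Assume \eqref{A1}--\eqref{A3}. Suppose that $\nu$ has unbounded support and a
finite moment of some order greater than two, and that
$\tilde\Z^r_p(\cdot)\Rightarrow\Z^*(\cdot)$.
\begin{enumerate}
\item[(i)] The finite dimensional distributions of $\tilde\Z^r(\cdot)$ converge
 to those of $\Z^*(\cdot)$.
\item[(ii)] If $M^r_0=o_P(r/c^r)$, then
 $\tilde\Z^r(\cdot)\Rightarrow\Z^*(\cdot)$ if and only if
 \begin{equation}\label{tail}
  r^2\nu(\delta r/c^r,\infty)\to0\quad\text{for all }\delta>0.
 \end{equation}
\item[(iii)] Condition \eqref{tail} holds if $\nu$ has a finite moment of order
 $2+\sqrt2$, and so for every rapidly varying tail. If the tail is regularly
 varying with index $-(p+1)$, then \eqref{tail} holds for $p>1+\sqrt2$ and fails
 for $p<1+\sqrt2$. For Pareto distributions it also fails at $p=1+\sqrt2$.
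\end{enumerate}
\end{corollary}

The threshold has a simple explanation. For a Pareto distribution, the SRPT
queue length has order $r^{1-1/p}$, while the largest job seen in time $r^2$ has
order $r^{2/(p+1)}$. While SJF serves that job, a proportional number of small
jobs pile up. Such spikes are too brief to be seen at a fixed time, but they
dominate the supremum when $2/(p+1)>1-1/p$, that is, when $p<1+\sqrt2$.

We do not treat heavy traffic with infinite variance, nor uniform comparison on
scales $b_r=O(\log r)$. The upper bounds in Theorem \ref{pathwise} are shown to
be sharp only to within one job.

The pathwise approach follows \cite{GK}, where the states are compared above a
single level, the size of the largest job started so far. We use a whole
decreasing chain of such levels. The device of counting jobs by integrating
truncated workloads against $u^{-2}du$ is taken from \cite{BBP} and \cite{SGH}.
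Lemma \ref{lower} adapts truncation arguments of \cite{GKP,BBP}.

\subsection{Notation}

Let $\chi(x)=x$ and $\langle g,\zeta\rangle=\int g\,d\zeta$, and write
$a\wedge b$ for a minimum. The measure $\delta^+_x$ is the unit mass at $x$ if
$x>0$, and zero otherwise. The space $\mathbf M$ of finite Borel measures on
$\R_+$ carries the weak topology. We metrize it by the L\'evy distance, which is
at most the uniform distance between distribution functions. Convergence in
distribution is denoted $\Rightarrow$, and for processes it refers to the
Skorohod $J_1$-topology. We write $\Par$ for convergence in probability, with
the usual meanings for $o_P$ and $O_P$. An event holds \emph{with high
probability} if its probability tends to one as $r\to\infty$.

\section{The model: SJF and SRPT}
\label{sec:model}

{\bf Input.} An input is a family of jobs $j$ with entry times $a_j\ge0$ and
sizes $w_j>0$, of which finitely many enter in any bounded interval. Jobs with
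$a_j=0$ are \emph{initial jobs}. The others are \emph{arrivals}, and $E(t)$
counts the arrivals in $(0,t]$. Several jobs may enter at once. For $u>0$, let
$V_u(s,s']$ be the total size of the jobs with $w_j\le u$ and $a_j\in(s,s']$.

A schedule serves at most one job at a time, at unit rate. A job is
\emph{present} at time $t$ if $a_j\le t$ and its residual service time is
positive. All nonidling schedules have the same workload $W(t)$.

{\bf Shortest Job First.} Whenever the server is free and some job is present,
it starts a smallest one and serves it to completion. Ties are broken by a fixed
ordering of the jobs. Writing $w_j(t)$ for the residual service times, we have
\[
 \Z(t)=\sum_{a_j\le t}\delta^+_{w_j(t)},\qquad
 L(t)=\max_{a_j\le t}\,(w_j-w_j(t)),
\]
where an empty maximum is zero.

{\bf Shortest Remaining Processing Time.} The server always works on a present
job with the smallest residual service time. Writing $v_j(t)$ for these residual
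times, we have $\Z_p(t)=\sum_{a_j\le t}\delta^+_{v_j(t)}$.

We use Schrage's theorem \cite{Schrage,Smith} in the following form: \emph{for
every input and every $t$, each schedule has at least $Q_p(t)$ jobs present at
time $t$.} Schedules that idle are included, since filling idle time with
service cannot delay a departure.

\section{Pathwise comparison}
\label{sec:pathwise}

This section proves Theorem \ref{pathwise}, along with the finer bounds needed
in heavy traffic. We begin with the lower bound.

\begin{lemma}\label{lower}
For all $t,x\ge0$, $\Z_p(t)[0,x]\le\Z(t)[0,x]+1$.
\end{lemma}

\begin{proof}
Assume that $\Z_p(t)[0,x]\ge1$. Let $s$ be the earliest time such that
$\Z_p(\cdot)[0,x]\ge1$ throughout $[s,t]$, and let $J$ be the set of jobs of
size at most $x$ that enter in $[s,t]$. Under SRPT, at most one job outside $J$
has residual time in $(0,x]$ at time $s$. This is the job in service just before
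$s$, if its residual time reaches $x$ at that moment. During $[s,t]$, SRPT
serves only this job and the jobs in $J$. So $\Z_p(t)[0,x]$ is the SRPT queue
length for the input consisting of $J$ and at most one more job.

For that input, consider the schedule that serves each job of $J$ when the
original SJF schedule does, and idles otherwise. It has at most $\Z(t)[0,x]+1$
jobs present at time $t$. Schrage's theorem completes the proof.
\end{proof}

If $Q(t)=0$, then both systems are empty and $D(t)=0$. So fix $t$ with $Q(t)>0$,
and let $t_0$ be the earliest time such that the server is busy throughout
$[t_0,t]$. Among the jobs that SJF starts in $[t_0,t]$, call a job a
\emph{blocker} if it is strictly larger than every job started after it, up to
and including time $t$. Denote the start times and sizes of the blockers by
\[
 s_1<\dots<s_m,\qquad y_1>\dots>y_m,
\]
and put $y_{m+1}=0$. Blocker $m$ is the job in service at time $t$. Blocker $k$
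has received service $\ell_k=y_k\wedge(t-s_k)\le L(t)$, so that $\ell_k=y_k$ for
$k<m$ and $\ell_m=t-s_m$. The definitions give two properties.
\begin{enumerate}
\item[(B1)] Every job smaller than $y_k$ that entered by time $s_k$ has left the
 SJF system by time $s_k$.
\item[(B2)] For $k<m$, throughout $[s_k+y_k,t]$ the SJF server is busy with jobs
 of size at most $y_{k+1}$.
\end{enumerate}
Let $n_k$ be the number of arrivals in $(s_k,s_k+\ell_k]$, and define
\[
 h_k(u)=\ell_k\wedge V_u(s_k,s_k+\ell_k],\qquad
 d_k=\int_{y_{k+1}}^{y_k}\frac{h_k(u)}{u^2}\,du.
\]
For $0<w<y_k$ we have
$w\int_{y_{k+1}}^{y_k}1_{\{w\le u\}}u^{-2}du\le1-y_{k+1}/y_k$. Therefore
\begin{equation}\label{dk}
 d_k\le n_k\Bigl(1-\frac{y_{k+1}}{y_k}\Bigr)\qquad\text{and}\qquad
 d_k\le\ell_k\int_{y_{k+1}}^{y_k}\frac{du}{u^2}.
\end{equation}

\begin{lemma}\label{blockers}
We have $Q(t)-Q_p(t)\le1+\sum_kd_k$ and $D(t)\le2+\sum_kd_k$.
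\end{lemma}

\begin{proof}
Let $W_u$ and $R_u$ be the sums of $w_j(t)$ and $v_j(t)$ respectively, over the
jobs with $a_j\le t$ and original size $w_j\le u$. Since service is at unit
rate,
\begin{equation}\label{Rlower}
 R_u\ge V_u(s,t]-(t-s),\qquad 0\le s\le t,
\end{equation}
and the same is true if the jobs entering at time $s$ are included.

If $u\ge y_1$, then SJF serves only jobs of size at most $u$ during $[t_0,t]$,
and no job that entered before $t_0$ is present at $t_0$. Thus $W_u\le R_u$. If
$y_{k+1}\le u<y_k$, then (B1) and (B2) give
\[
 W_u=V_u(s_k,t]-(t-s_k-\ell_k).
\]
Taking $s=s_k$ and then $s=s_k+\ell_k$ in \eqref{Rlower} yields
$W_u-R_u\le h_k(u)$.

For $x>0$, Fubini's theorem gives
\begin{equation}\label{fractional}
 \sum_{a_j\le t,\ w_j\le x}\frac{w_j(t)}{w_j}
 =\int_0^x\frac{W_u}{u^2}\,du+\frac{W_x}{x},
\end{equation}
and similarly for $v_j(t)$ and $R_u$. Under SJF at most one job is partly
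served, so $\Z(t)[0,x]$ exceeds the left side of \eqref{fractional} by at most
one. Under SRPT, $\Z_p(t)[0,x]$ is at least the corresponding sum. Hence
\[
 \Z(t)[0,x]-\Z_p(t)[0,x]\le1+\int_0^x\frac{W_u-R_u}{u^2}\,du+\frac{W_x-R_x}{x}.
\]
For $x\ge y_1$ the right side is at most $1+\sum_kd_k$, and letting $x\to\infty$
proves the first claim. For $y_{k+1}\le x<y_k$, use that $h_k$ is nondecreasing
and bounded by $y_k$ to get
\[
 \frac{W_x-R_x}{x}\le\frac{h_k(x)}{x}
 \le\int_x^{y_k}\frac{h_k(u)}{u^2}\,du+1.
\]
So the right side is at most $2+\sum_kd_k$. With Lemma \ref{lower}, this proves
the second claim.
\end{proof}

The chain of blockers can be long. The next lemma shows that its total
contribution is nevertheless that of two windows.

\begin{lemma}\label{chain}
Suppose that $\ell_k\le\theta$ for all $k\ge i$, and let $n=N(t,\theta)$. Then
$\sum_{k\ge i}d_k\le2n$, and the inequality is strict if $n\ge1$.
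\end{lemma}

\begin{proof}
The intervals $(s_k,s_k+\ell_k]$ are disjoint. So by \eqref{dk}, the blockers
with $t-s_k\le\theta$ contribute at most $n$ in total. If this accounts for all
$k\ge i$, we are done. Otherwise let $\kappa\ge i$ be the largest index with
$t-s_\kappa>\theta$. It suffices to show that $\sum_{k=i}^\kappa d_k<n$.

Since $t-s_m=\ell_m\le\theta$, we have $\kappa<m$. Write $y=y_\kappa$ and
$z=y_{\kappa+1}$, and note that $y\le y_i\le\theta$. The jobs that SJF starts in
$[s_\kappa+y,s_\kappa+\theta]$ have total size greater than $\theta-y$, because
the last of them is unfinished at time $s_\kappa+\theta$. By (B2) each has size
at most $z$, and by (B1) each arrived in $(s_\kappa,s_\kappa+\theta]$. Thus
$nz>\theta-y$. By the second bound in \eqref{dk},
\[
 \sum_{k=i}^{\kappa-1}d_k\le\frac\theta y-\frac\theta{y_i}
 \le\frac{\theta-y}{y}<\frac{nz}{y}.
\]
By the first bound, $d_\kappa\le n(1-z/y)$. Adding the two completes the proof.
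\end{proof}

\begin{proof}[Proof of Theorem \ref{pathwise}]
The lower bounds are Schrage's theorem and Lemma \ref{lower}. If $N=0$, then
either no service has been given by time $t$ or there are no arrivals in
$(0,t]$, and in both cases $\Z(t)=\Z_p(t)$. If $N\ge1$ and $Q(t)>0$, then Lemma
\ref{chain} with $i=1$ and $\theta=L(t)$ gives $\sum_kd_k<2N$. The upper bounds
follow from Lemma \ref{blockers}, since the quantities being bounded are
integers.

For the example, let $z=1/(2n)$. Take one initial job of size $1$, then $n$
arrivals of size $z$ at time $z/4$, and $n$ arrivals of size $z/(4n)$ at time
$1+z/4$. Let $t=1+z/2$. Then $L(t)=1$ and $N=n$. By time $t$, SJF has completed
only the initial job, while SRPT has completed every job except that one. So
$Q(t)=2n$ and $Q_p(t)=1$. The single residual time under SRPT equals the
workload, and so it exceeds every residual time under SJF. Hence $D(t)=2n$.
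\end{proof}

When the arrivals are regular, the following variant removes the factor two.

\begin{lemma}\label{refined}
For all $t\ge0$ and $\theta>0$,
\[
 D(t)\le N(t,L(t))+2N(t,\theta)+L(t)/\theta+2.
\]
\end{lemma}

\begin{proof}
Assume that $Q(t)>0$. By Lemma \ref{chain}, the blockers with $y_k\le\theta$
contribute at most $2N(t,\theta)$ to $\sum_kd_k$. By \eqref{dk}, the last
blocker with $y_k>\theta$, if there is one, contributes at most
$n_k\le N(t,L(t))$, and those before it contribute at most
$L(t)\int_\theta^\infty u^{-2}du$. Now apply Lemma \ref{blockers}.
\end{proof}

\section{Invariance of scaling limits}
\label{sec:limits}

Let $r$ tend to infinity along a sequence. In the $r$th model, arrivals occur at
the epochs $0<a^r_1<a^r_2<\cdots$ of a delayed renewal process. The interarrival
times $\xi^r_i=a^r_i-a^r_{i-1}$, $i\ge2$, are i.i.d.\ copies of a positive
random variable $\xi^r$, independent of $a^r_1$. The sizes $w_1,w_2,\dots$ of
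the arrivals are i.i.d.\ copies of a positive random variable $w$ whose law
$\nu$ does not depend on $r$. The initial jobs, the arrival process, and the
sizes of the arrivals are mutually independent. Let $\alpha=1/\EE w$ and
$\rho^r=\EE w/\EE\xi^r$. We assume that
\begin{gather}
 0<\operatorname{Var}(w)<\infty\quad\text{and}\quad
 \sup_r r|\rho^r-1|<\infty,\label{A1}\\
 \{(\xi^r)^2\}\text{ is uniformly integrable}\quad\text{and}\quad
 \{a^r_1\}\text{ is tight},\label{A2}\\
 \{W^r(0)/r\}\text{ is tight}\quad\text{and}\quad M^r_0/r\Par0.\label{A3}
\end{gather}
Uniform integrability is used only in Lemma \ref{overshoot}. In particular,
bounded second moments suffice for Theorem \ref{fixed} and Theorem
\ref{uniform}(i).

From now on we usually drop the superscript $r$, and take $r$ to be large. The
letters $c$ and $C$ denote positive constants that do not depend on $r$ and may
change from line to line. The assumptions imply that $|\EE\xi-\EE w|\le C/r$,
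that $E(r^2t)/r^2\Par\alpha t$, and that the largest job to enter by time $r^2t$
has size $o_P(r)$. Since $\EE w^2<\infty$, the nondecreasing function $S$ of
\eqref{S} satisfies
\begin{equation}\label{Sfacts}
 \lim_{u\to\infty}\frac{S(u)}{u}=\infty,\qquad
 \int_0^\infty\frac{du}{S(u)}=\EE w^2<\infty.
\end{equation}

\subsection{Estimates for the primitives}

\begin{lemma}\label{arrivals}
(i) For each $\beta>\alpha$ and $T>0$ there is $C$ such that, with high
probability, $N(r^2T,\theta)\le\beta\theta+C\log r$ for all $\theta\ge0$.
(ii) The expected number of arrivals in any interval of length $h$ is at most
$C(1+h)$.
\end{lemma}

\begin{proof}
Since $\EE e^{-\lambda\xi}\le1-\lambda\EE\xi+\lambda^2\EE\xi^2/2$, there is a
fixed $\lambda>0$ with $\EE e^{\lambda(1/\beta-\xi)}\le1$. The maximal
inequality for nonnegative supermartingales gives, for each $i\ge1$,
\[
 \PP\bigl(a_{i+k}-a_i\le k/\beta-h\text{ for some }k\ge1\bigr)\le e^{-\lambda h}.
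\]
Taking $h=3\lambda^{-1}\log r$ and summing over $i\le2\alpha r^2T$ proves (i).
Also $\sum_k\PP(a_{1+k}-a_1\le1)\le\sum_ke^{\lambda-\lambda k/\beta}\le C$. By
the renewal property, this bounds the expected number of arrivals in any unit
interval, which proves (ii).
\end{proof}

Let $\hat w_i$ and $\hat\xi_i$, $i\ge1$, be mutually independent copies of $w$
and $\xi$. For $u\in(0,\infty]$, define the random walk
\[
 Y_u(k)=\sum_{i=1}^k\bigl(\hat w_i1_{\{\hat w_i\le u\}}-\hat\xi_i\bigr),
 \qquad k\ge0.
\]

\begin{lemma}\label{walk}
For each $A\ge1$ there are $c$, $C$, and $n_0$ with the following properties.
\begin{enumerate}
\item[(i)] If $n_0\le n\le Ar^2$, then each of the events
 $\{Y_\infty(n)>A\sqrt n\}$ and $\{Y_\infty(n)<-A\sqrt n\}$ has probability at
 least $c$.
\item[(ii)] For all $u>0$, $g\ge0$, and integers $K\ge r^2/A$,
 \[
  \PP\Bigl(\max_{0\le k\le K}Y_u(k)\le g\Bigr)\le C\,\frac{g+u+1}{S(u)\wedge r}.
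 \]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $n|\EE w-\EE\xi|\le C\sqrt n$. By Chebyshev's inequality, the
centered sum of the $\hat\xi_i$ lies in $[-C\sqrt n,C\sqrt n]$ with probability
at least $1/2$. The centered sum of the $\hat w_i$ is independent of it and
obeys the central limit theorem with positive variance. This proves (i).

(ii) Let $n=\lfloor(S(u)\wedge r)^2/A\rfloor\le K$. By increasing $C$, we may
assume that $n$ exceeds any given constant. The difference $Y_\infty(n)-Y_u(n)$
has mean $n/S(u)\le\sqrt n$. Its variance is at most $n\EE[w^2;w>u]$, which is
$o(n)$ uniformly in $u$ because $\EE[w;w>u]\le n^{-1/2}$. So Chebyshev's
inequality and part (i) with $A=3$ give $\PP(Y_u(n)>\sqrt n)\ge c$.

Let $i=\lfloor\sqrt n/(g+u)\rfloor$. We may assume that $i\ge1$. The increments
of $Y_u$ are at most $u$, so in order to exceed $i(g+u)$ the walk must gain more
than $g$ on $i$ successive occasions. By the strong Markov property,
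\[
 c\le\PP\Bigl(\max_{k\le n}Y_u(k)>i(g+u)\Bigr)
 \le\PP\Bigl(\max_{k\le n}Y_u(k)>g\Bigr)^i.
\]
Hence the probability in (ii) is at most $1-c^{1/i}\le\log(1/c)/i$, as required.
\end{proof}

\subsection{Fixed times}

Fix $t>0$, and write $n=E(r^2t)$ and $K=\lfloor\alpha r^2t/4\rfloor$. Then
$n>3K$ with high probability. We read the input backwards from time $r^2t$. On
$\{n\ge1\}$, let $B=r^2t-a_n$, and for $1\le i\le n-1$ put $w_i'=w_{n-i+1}$ and
$\xi_i'=\xi_{n-i+1}$. Set $B=0$ if $n=0$. Define
\[
 X_u(k)=\sum_{i=1}^k\bigl(w'_i1_{\{w'_i\le u\}}-\xi'_i\bigr),\qquad0\le k\le n-1.
\]
The backward sequence is not i.i.d., but for upper bounds it can be treated as
if it were.

\begin{lemma}\label{reverse}
The family $\{B^r\}$ is tight. Moreover, there is $C$ such that for any Borel
sets $\Gamma_k\subset(\R_+^2)^k$, $k\ge1$,
\[
 \PP\bigl((w'_i,\xi'_i)_{i\le k}\in\Gamma_k\text{ for some }k<n\bigr)
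 \le C\,\PP\bigl((\hat w_i,\hat\xi_i)_{i\le k}\in\Gamma_k\text{ for some }k\bigr).
\]
\end{lemma}

\begin{proof}
Decomposing according to the smallest such $k$, it suffices to prove the bound
for a single $k$, with $C$ independent of $k$. For $j\ge1$, the event
$\{n=j+k\}$ says that $a_j$ lies in an interval of length $\xi_{j+k+1}$ whose
right endpoint is $r^2t-\sum_{i=j+1}^{j+k}\xi_i$. The variable $a_j$, the block
$(w_i,\xi_i)_{j<i\le j+k}$, and $\xi_{j+k+1}$ are independent, and the laws of
the last two do not depend on $j$. Summing over $j$ and using Lemma
\ref{arrivals}(ii) gives the bound, with constant $C\EE(1+\xi)$. The same
computation with $k=0$ gives $\PP(B>h)\le C\EE[1+\xi;\xi>h]\le C/h$ for
$h\ge1$.
\end{proof}

Choose $u_0>0$ with $S(u_0)<\infty$, and define
\[
 q_r=\int_{u_0}^\infty\frac{S(u)\wedge r}{u^2}\,du.
\]
By \eqref{Sfacts}, for each $A$ there is $u_A$ such that $S(u)\wedge r\ge Au$
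for $u_A\le u\le r/A$. Therefore
\begin{equation}\label{qlog}
 q_r/\log r\to\infty.
\end{equation}
We show that $Q_p(r^2t)$ has order at least $q_r$, while $D(r^2t)=o_P(q_r)$.

\begin{lemma}\label{Qlarge}
There is $C$ such that $\limsup_r\PP\bigl(Q_p(r^2t)<\delta q_r/3\bigr)\le C\delta$
for all $\delta>0$.
\end{lemma}

\begin{proof}
Work on $\{n>3K\}$. Let $\mu$ be the probability measure on $[u_0,\infty)$ with
density $(S(u)\wedge r)/(q_ru^2)$, and consider the random set
\[
 H=\Bigl\{u\ge u_0:\max_{0\le k\le K}X_u(k)\le\delta(S(u)\wedge r)\Bigr\}.
\]
By Lemmas \ref{walk}(ii) and \ref{reverse}, Fubini's theorem, and \eqref{qlog},
\[
 \EE[\mu(H);n>3K]\le C\delta+\frac C{q_r}\int_{u_0}^\infty
 \frac{(u+1)\wedge r}{u^2}\,du=C\delta+o(1).
\]
So $\mu(H)\le1/2$ outside an event of probability $C\delta+o(1)$. Let $R_u$ be
as in the proof of Lemma \ref{blockers}, at time $r^2t$. Applying \eqref{Rlower}
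to the last $k$ arrivals gives $R_u\ge X_u(k)-B$ for all $k\le K$. Thus, when
$\mu(H)\le1/2$,
\[
 Q_p(r^2t)\ge\int_{u_0}^\infty\frac{R_u}{u^2}\,du
 \ge\frac{\delta q_r}2-\frac B{u_0}.
\]
Since $B$ is tight and $q_r\to\infty$, the lemma follows.
\end{proof}

The next lemma is the main step. For a large blocker to be followed only by much
smaller jobs, the system must recently have been free of all jobs below the
blocker's size. The probability of this turns out to be summable over dyadic
sizes, because the variance is finite.

\begin{lemma}\label{goodchain}
Let $\epsilon\in(0,1)$. With high probability, every blocker at time $r^2t$ with
$y_k>\log r$ satisfies $y_k\le\epsilon\,(S(y_{k+1})\wedge r)$.
\end{lemma}

\begin{proof}
Choose $\delta_r\to0$ such that, with high probability, no job entering by time
$r^2t$ is larger than $\delta_rr$. We work on the event that this holds, $n>3K$,
and $B\le\frac12\log r$. For each power of two
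$y\in[\frac12\log r,\delta_rr]$, let $\mathcal B_y$ be the event that, in
addition, some blocker has $y<y_k\le2y$ and $S(y_{k+1})<2y/\epsilon$. If the
conclusion of the lemma fails, then some $\mathcal B_y$ occurs. We will show
that
\begin{equation}\label{By}
 \PP(\mathcal B_y)\le C\,\frac{y}{S(y)\wedge r},
\end{equation}
where the constants may depend on $\epsilon$. This suffices, because the sum of
the right side over $y$ is at most
$C\int_{(\log r)/4}^\infty du/S(u)+C\delta_r$, which tends to zero by
\eqref{Sfacts}.

Let $I=\{v>0:S(v)<2y/\epsilon\}$. By \eqref{Sfacts}, $I$ is a nonempty interval
contained in $(0,y]$, and its left endpoint is zero. Also
$\EE[w;w\notin I]=\inf_{v\in I}1/S(v)\ge\epsilon/(2y)$. Define $X^*$ and $Y^*$
like $X_u$ and $Y_u$, but counting the sizes that lie in $I$. Since
$y\le\delta_rr$, the increments of $Y^*$ have mean at most $-\epsilon/(4y)$.
They are bounded above by $y$ and have bounded second moments. Using
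$e^x\le1+x+x^2$ for $x\le1$, we obtain
$\EE e^{\gamma Y^*(1)/y}\le e^{-c/y^2}$ for a small constant $\gamma>0$. The
maximal inequality then yields
\begin{equation}\label{chernoff}
 \PP\bigl(Y^*(i)\ge-3y\text{ for some }i\ge i'\bigr)\le Ce^{-ci'/y^2},
 \qquad i'\ge0.
\end{equation}

Suppose that $\mathcal B_y$ occurs, and consider the blocker $k$ in its
definition. Let $j+1$ be the number of arrivals in $(s_k,r^2t]$ if there are
any, and let $j=0$ otherwise. We claim that
\begin{equation}\label{twoconditions}
 X^*(j)\ge-3y,\qquad X_y(i)\le X_y(j)+y\quad\text{for }j<i<n.
\end{equation}
Suppose first that there are such arrivals. By (B1) and (B2), all service given
after time $s_k+\ell_k$ goes to those of them whose sizes lie in $I$. Their
total size is therefore at least $r^2t-s_k-2y\ge\xi'_1+\dots+\xi'_j-2y$.
Discarding the earliest of the $j+1$ arrivals gives the first inequality. Next,
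by (B1), the jobs with backward indices $j+2,\dots,i$ and size at most $y$ were
served between times $a_{n-i+1}$ and $s_k<a_{n-j}$. So their total size is at
most $\xi'_{j+1}+\dots+\xi'_{i-1}$, which gives the second inequality. If there
are no arrivals in $(s_k,r^2t]$, then the first inequality is trivial, and (B1)
gives $X_y(i)\le B\le y$. This proves \eqref{twoconditions}.

By Lemma \ref{reverse} and \eqref{chernoff}, the case $j>K$ has probability at
most $Ce^{-cK/y^2}\le Cy/r$. If $j\le K$, choose the integer $l\ge0$ with
$ly^2\le j<e_l$, where $e_l=(l+1)y^2\le2K$. Then \eqref{twoconditions} implies
an event that depends on the first $3K$ backward terms. Its counterpart for the
i.i.d.\ sequence is
\[
 \mathcal A_l\cap\Bigl\{\max_{0\le i\le K}\bigl(Y_y(e_l+i)-Y_y(e_l)\bigr)
 \le y+\Lambda_l\Bigr\},
\]
where
\[
 \mathcal A_l=\Bigl\{\max_{ly^2\le i\le e_l}Y^*(i)\ge-3y\Bigr\},\qquad
 \Lambda_l=\max_{ly^2\le i\le e_l}\bigl(Y_y(i)-Y_y(e_l)\bigr).
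\]
The increments of $Y_y$ have bounded variance, and their mean has absolute value
at most $1/S(y)+C/r\le C/y$. So $\EE\Lambda_l^2\le Cy^2$ by Doob's inequality.
Condition on the first $e_l$ terms, and apply Lemma \ref{walk}(ii), the
Cauchy--Schwarz inequality, and \eqref{chernoff}. The probability of the
displayed intersection is then at most
\[
 \frac{C\,\EE[y+\Lambda_l;\mathcal A_l]}{S(y)\wedge r}
 \le\frac{Cy\,\PP(\mathcal A_l)^{1/2}}{S(y)\wedge r}
 \le\frac{Cy\,e^{-cl}}{S(y)\wedge r}.
\]
Summing over $l$ and applying Lemma \ref{reverse} proves \eqref{By}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Fix $\epsilon\in(0,1)$, and work on the event of Lemma \ref{goodchain}. If
$y_k>\log r$, then $S(y_{k+1})>\log r>S(u_0)$, and so $y_{k+1}>u_0$. By
\eqref{dk} and the monotonicity of $S$,
\[
 \sum_{y_k>\log r}d_k\le\sum_{y_k>\log r}\int_{y_{k+1}}^{y_k}
 \frac{\epsilon(S(u)\wedge r)}{u^2}\,du\le\epsilon q_r.
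\]
By Lemmas \ref{chain} and \ref{arrivals}(i), the remaining blockers contribute
at most $2N(r^2t,\log r)=O_P(\log r)$. Since $\epsilon$ is arbitrary, Lemma
\ref{blockers} and \eqref{qlog} give $D(r^2t)/q_r\Par0$. The theorem now follows
from Lemma \ref{Qlarge}.
\end{proof}

\subsection{Uniform comparison}

Fix $T>0$ and constants $y=y_r\to\infty$. Call a job \emph{large} if its size is
at least $y$, and \emph{small} otherwise. Let $\sigma$ be the first time that
SJF starts a large job, and let $\pi=E(\sigma)+1$ index the next arrival. The
time $\sigma$ is biased toward long gaps in the arrival process, so we must
first check that this next arrival comes soon enough.

Let $i_0$ be the least $i\ge1$ such that a large job has entered by time $a_i$.
On $\{i_0<\infty\}$, let $U_{i_0}$ be the residual work of the small jobs under
SJF at time $a_{i_0}$, and define
\[
 U_{i+1}=U_i-\xi_{i+1}+w_{i+1}1_{\{w_{i+1}<y\}},\qquad
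 \tau=\inf\{i\ge i_0:\xi_{i+1}>U_i\}.
\]
Once a large job is waiting, SJF starts a large job exactly when the small work
runs out. So either $\sigma<a_1$, or else $\sigma=a_\tau+U_\tau$ and
$\pi=\tau+1$. Since $U_i\ge0$ for $i_0\le i\le\tau$, we also have
\begin{equation}\label{descent}
 i\ge i_0\ \text{ and }\ \sum_{l=i+1}^{i+k}(w_l-\xi_l)<-U_i
 \quad\text{imply}\quad\tau<i+k.
\end{equation}

\begin{lemma}\label{overshoot}
As $r\to\infty$, $\PP(\sigma\le r^2T,\ a_\pi-\sigma>\sqrt y)\to0$.
\end{lemma}

\begin{proof}
Let $n=\lceil2\alpha r^2T\rceil$, and let $\Phi(g)$ be the expected number of
indices $i$ with $i_0\le i\le\tau\wedge n$ and $U_i\le g$. We claim that
$\Phi(g)\le Cg^2$ for all $g$ above some constant. This is trivial if $g>r$. If
$g\le r$, then by \eqref{descent} and Lemma \ref{walk}(i), each such index is
followed by $\tau<i+\lceil g^2\rceil$ with conditional probability at least $c$.
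So the number of these indices is stochastically at most $\lceil g^2\rceil$
times a geometric random variable, which proves the claim.

The variable $\xi_{i+1}$ is independent of the data through arrival $i$, which
determine $U_i$ and the event $\{i_0\le i\le\tau\}$. Therefore
\[
 \PP(\tau\le n,\ \xi_{\tau+1}>\sqrt y)\le\EE[\Phi(\xi);\xi>\sqrt y]
 \le C\,\EE[\xi^2;\xi>\sqrt y],
\]
which tends to zero by \eqref{A2}. Since $a_1\le\sqrt y$ and $E(r^2T)\le n$ with
high probability, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
(i) Apply Lemma \ref{refined} with $\theta=2/\epsilon$ and Lemma
\ref{arrivals}(i) with $\beta=\alpha+\epsilon/2$, noting that $L$ and $N$ are
nondecreasing.

(ii) If $L^r_T\ge y$, then $\sigma+y\le r^2T$. Let
$k=\lceil(\alpha-\epsilon)y\rceil$. Consider the schedule that follows SJF until
time $\sigma$, and then serves only the jobs $\pi,\dots,\pi+k-1$, in order of
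arrival. It completes them at time
\[
 t'=a_\pi+\max_{0\le i<k}\Bigl(\sum_{l=1}^{i}\xi_{\pi+l}
 +\sum_{l=i}^{k-1}w_{\pi+l}\Bigr).
\]
The event $\{\pi=i\}$ is determined by the initial jobs, $a_1,\dots,a_i$, and
$w_1,\dots,w_{i-1}$. So, given $\sigma<\infty$, the summands are independent
copies of $\xi$ and $w$. Kolmogorov's inequality gives
$t'=a_\pi+k/\alpha+o_P(k)$. With Lemma \ref{overshoot}, this shows that
$\PP(L^r_T\ge y,\ t'\ge\sigma+y)\to0$.

If $t'<\sigma+y$, then SJF completes no job in $(\sigma,t']$, while the modified
schedule completes $k$ jobs. By Schrage's theorem, $Q(t')-Q_p(t')\ge k$. This
proves (ii).

(iii) If \eqref{criterion} holds, then the largest job to enter by time $r^2T$
has size $o_P(b_r)$. So $L^r_T=o_P(b_r)$, and (i) gives $D^r_T/b_r\Par0$. This
in turn implies $G^r_T/b_r\Par0$.

Now suppose that \eqref{criterion} fails, and let
$n=\lfloor\alpha r^2T/4\rfloor$. There are $\delta,c_1>0$ such that, with
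$y=\delta b_r$, we have $\PP(i_0\le n)\ge c_1$ along a subsequence. We restrict
to this subsequence. Then $y=o(r)$, since the largest job to enter by time $a_n$
has size $o_P(r)$. By \eqref{A3} and Kolmogorov's inequality,
$\max_{i\le n}W(a_i)=O_P(r)$. So for a large constant $A$,
\[
 \PP(i_0\le n,\ U_{i_0}\le A\sqrt n)\ge c_1/2.
\]
By \eqref{descent} and Lemma \ref{walk}(i), it follows that
$\PP(\tau<2n)\ge c$. On this event $\sigma<a_{2n}$, and
$a_{2n}+y\le r^2T$ with high probability. Hence
$\liminf_r\PP(L^r_T\ge y)>0$. By (ii), $G^r_T/b_r$ does not tend to zero in
probability.
\end{proof}

\subsection{Transfer of the SRPT limits}

\begin{proof}[Proof of Corollary \ref{standard}]
Fix $T$ and $\delta>0$. With high probability $L(r^kT)\le\delta r$, and then
Theorem \ref{pathwise} gives
$\sup_{t\le T}D(r^kt)\le2N(r^kT,\delta r)+1$. For $r\ge1$, the quantity
$N(r^kT,\delta r)/r$ is at most $\alpha^r\delta$ plus the largest oscillation of
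the scaled, centered arrival process over subintervals of $[0,T]$ of length
$\delta$. The limit of that process is continuous, so letting $r\to\infty$ and
then $\delta\to0$ proves the first claim. The second follows from the converging
together lemma \cite[Theorem 4.1]{Bi}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nonstandard}]
Suppose that $\EE w^k<\infty$ for some $k>2$. By \eqref{S} and Markov's
inequality, $1/r\le\EE[w;w>c^r/2]\le C(c^r)^{1-k}$. Thus $b_r=r/c^r$ satisfies
\begin{equation}\label{br}
 b_r\ge c\,r^{(k-2)/(k-1)},
\end{equation}
and in particular $b_r/\log r\to\infty$. Rescaling space does not change the
uniform distance between distribution functions. So the L\'evy distance between
$\tilde\Z^r(t)$ and $\tilde\Z^r_p(t)$ is at most $D(r^2t)/b_r$. Each jump of
$\tilde\Z^r_p(\cdot)$ has size at most $1/b_r$, and so $\Z^*(\cdot)$ is almost
surely continuous.

(i) For each $t>0$, the family $\{Q_p(r^2t)/b_r\}$ is tight. So Theorem
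\ref{fixed} gives $D(r^2t)/b_r\Par0$. Since $D(0)=0$, this proves (i).

(ii) If \eqref{tail} holds, then Theorem \ref{uniform}(iii) and the converging
together lemma give $\tilde\Z^r(\cdot)\Rightarrow\Z^*(\cdot)$. Conversely,
assume this convergence. Then $Q(r^2\,\cdot)/b_r$ and $Q_p(r^2\,\cdot)/b_r$ both
converge in distribution to a continuous process. Their difference is therefore
tight, with continuous limit points, and by the proof of (i) it tends to zero at
each fixed time. Hence $G^r_T/b_r\Par0$, and Theorem \ref{uniform}(iii) gives
\eqref{tail}.

(iii) For $k=2+\sqrt2$ we have $(k-2)/(k-1)=2/k$. If $\EE w^k<\infty$, then
$x^k\nu(x,\infty)\to0$, and \eqref{tail} follows from \eqref{br}. If the tail is
regularly varying with index $-(p+1)$, then $S$ is regularly varying with index
$p$ by Karamata's theorem, and so $c^r=r^{1/p+o(1)}$. Consequently
\[
 r^2\nu(\delta r/c^r,\infty)=r^{\,2-(p^2-1)/p+o(1)}.
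\]
The exponent $2-(p^2-1)/p$ is negative for $p>1+\sqrt2$ and positive for
$1<p<1+\sqrt2$. For a Pareto distribution, $c^r$ is a constant multiple of
$r^{1/p}$ for large $r$. At $p=1+\sqrt2$ the left side is then eventually a
positive constant.
\end{proof}

\end{document}
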